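# Averaged Spectral Shrinkage is Rate-Optimal Among One-Shot Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one-shot distributed regression, each of $K$ clients sends a single message to a server, which must then estimate the regression vector. If every client has more samples than features, averaging least squares estimates matches the $1/K$ rate of the pooled data. We determine the optimal rate in the opposite case, where each client has $n$ samples, $p/n\to c>1$, and the design covariance is unknown. Messages may be arbitrary functions of the local data with $o(p^2)$ bits. When the condition number is at most $\kappa$, the minimax squared error has order $K^{-\omega}$, where $\omega=\omega(c,\kappa)\in(0,1)$ is an explicit ratio of elliptic integrals. Without a lower bound on the eigenvalues, the minimax prediction risk has order $1/\log^2K$. Both rates are attained by averaging spectral shrinkage estimators, using $O(p\log K)$ bits per client. The lower bounds rest on a reduction showing that, in a family of spiked covariance models, no subquadratic message improves on spectral shrinkage.

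## 1 Introduction

One-shot aggregation is the simplest form of distributed learning. Each data holder fits a model and sends it once, and a server combines what it receives. The scheme underlies divide-and-conquer regression and single-round federated learning, and its theory is well developed when every data holder has more observations than parameters [2, 3, 4]. In many applications none of them does. To our knowledge, the best accuracy attainable in that regime has remained open. This paper determines it for Gaussian linear regression.

The difficulty is bias. When $p>n$, local estimators such as ridge regression are biased, and averaging does not remove a bias that all clients share. If the covariance $\Sigma$ were known, averaging the unbiased statistics $\Sigma^{-1}X^\top y/n$ would give error $O(1/K)$. The server can learn $\Sigma$ from the local sample covariance matrices, but these have about $p^2$ entries each. We ask whether shorter messages can restore the $1/K$ rate and, if not, what rate they allow.

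Our contributions are the following.

1. For condition number at most $\kappa$, the minimax error over all one-shot protocols with $o(p^2)$ bits per client has order $K^{-\omega}$ (Theorem 1). The exponent is below one for every $c>1$ and $\kappa>1$.
2. If $\Sigma$ is only bounded above, the minimax prediction risk has order $1/\log^2K$ (Theorem 2). The number of clients needed is then exponential in the inverse square root of the target risk.
3. We construct spectral shrinkage estimators that are exactly unbiased for any polynomial in $\Sigma$ applied to $\Sigma\beta$, and we bound their variance uniformly in $\Sigma$ (Theorem 3).
4. In negatively spiked models, no protocol with subquadratic messages beats the best combination of local spectral shrinkage estimators (Theorem 4). We then bound the error of that combination from below (Theorem 5).

The key idea comes from the analysis of self-distillation by Lecoiu, Mukherjee and Sur [1]. They observe that the spectral measure of a spike has a density, relative to the Marchenko–Pastur law, that is the reciprocal of an affine function. This makes the risk of every spectral filter an explicit quadratic form. We read that reciprocal as a generating function in the spike strength. It shows that a client observes the $k$th spectral moment of the signal with noise of order $c^{k/2}$, which turns the server's task into a problem of analytic continuation.

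We work under proportional asymptotics, as in [1, 3, 4, 5]. The number of clients is fixed as $n,p\to\infty$, and all constants are uniform in $K$.

### 1.1 Related Work

The closest works are [1], [5] and [7]. The first finds the best local filter and averaging weights for a given spiked covariance. It does not consider bit budgets, other kinds of messages, or minimax rates. Dobriban and Sheng [5] compute the limiting risk of weighted averages of ridge estimators. Arjevani and Shamir [7] prove that one round with subquadratic communication cannot accurately minimize a sum of quadratics. Their local objectives are chosen adversarially, so the result does not cover independent samples from a common distribution.

Other lower bounds address different questions. Shamir, Srebro and Zhang [6] show that averaging local empirical risk minimizers can be suboptimal. The bounds in [8, 9] concern fixed designs and stop binding at about $p$ bits per client. Dagan and Shamir [10] obtain quadratic bounds for detecting a weakly correlated pair of coordinates, and [11] treats fixed dimension. Debiasing methods for distributed Newton steps, such as [12], need a local sample size above the effective dimension.

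In the centralized setting, Kong and Valiant [13] use unbiased polynomial estimators and moment matching to estimate the noise variance. Our local estimator is a vector version of theirs, and our variance bound replaces their $k^{O(k)}$ factor by a constant in the limit. Lu [14] shows that a single linear functional cannot in general be estimated at the root-$n$ rate when $p>n$. Lu, Goodhill and Hu [15] fit optimal filters over Krylov spaces. None of these works has a communication constraint.

We borrow three further ideas. Conditioning a Gaussian matrix on revealed matrix–vector products is used in [16, 17]. Bounding a high moment and then summing over memory states or messages is used in [18, 19]. Exponents given by harmonic measure are classical in stable analytic continuation [20, 21].

### 1.2 Paper Organization

Section 2 defines the model and the exponent, and Section 3 states the results. Section 4 outlines the arguments, and Section 5 lists what remains open. Complete proofs are in the appendix.

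## 2 Preliminaries

### 2.1 Problem Setup

**Assumption 1 (Data).** Client $\ell\in\{1,\dots,K\}$ observes $X_\ell\in\mathbb R^{n\times p}$ and $y_\ell=X_\ell\beta+\varepsilon_\ell$. All rows are independent $N(0,\Sigma)$, and the errors are independent $N(0,\sigma^2)$ and independent of the rows. The values $\sigma>0$ and $K$ are fixed, and $p/n\to c\in(1,\infty)$.

For $1<\kappa<\infty$, let
$$\Theta_\kappa=\{(\Sigma,\beta):\kappa^{-1}I\preceq\Sigma\preceq I,\ \|\beta\|\le1\}.$$
Define $\Theta_\infty$ in the same way with $0\prec\Sigma\preceq I$. We write $\widehat\Sigma_\ell=X_\ell^\top X_\ell/n$, and $\Pi_E$ for the orthogonal projection onto $E$.

### 2.2 One-Shot Protocols and Their Risk

**Definition 1.** In a one-shot protocol with budget $B$, client $\ell$ sends $M_\ell\in\{0,1\}^B$, a measurable function of its data and a shared random seed. The server outputs a measurable function $\widehat\beta$ of the messages and the seed.

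Taking infima over all such protocols, define
$$\mathcal R^{\rm est}_p=\inf\sup_{\Theta_\kappa}\mathbb E\|\widehat\beta-\beta\|^2,\qquad \mathcal R^{\rm pred}_p=\inf\sup_{\Theta_\infty}\mathbb E\|\widehat\beta-\beta\|_\Sigma^2,$$
where $\|v\|_\Sigma^2=v^\top\Sigma v$.

**Assumption 2 (Budget).** $B\ge C_0\,p\log(2K)$ and $B/p^2\to0$. Here $C_0$ is the absolute constant in Lemma A.2.

Below, $C$ denotes a constant that depends only on $c$ and $\sigma$, and on $\kappa$ where $\kappa$ appears in the statement. It never depends on $K$.

### 2.3 Spectral Shrinkage and the Exponent

Following [1], a spectral shrinkage estimator has the form $f(\widehat\Sigma)X^\top y/n$. We allow $f$ to depend on the sample eigenvalues. The linear combinations of local estimators with polynomial filters of degree less than $J$ form the space
$$\mathcal V_J=\operatorname{span}\{\widehat\Sigma_\ell^{\,i}X_\ell^\top y_\ell:\ 0\le i<J,\ 1\le\ell\le K\}.$$

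**Definition 2.** With $a=1-1/\kappa$, let
$$\omega(c,\kappa)=\int_a^1\frac{ds}{\sqrt{s(s-a)(c-as)}}\Bigg/\int_a^{\sqrt c}\frac{ds}{\sqrt{s(s-a)(c-as)}} .$$

Since $a<1<\sqrt c$, we have $0<\omega<1$. Geometrically, $\omega$ is the harmonic measure of the circle $|z|=\sqrt c$, seen from $z=1$, in the disc slit along $[0,a]$.

## 3 Main Results

### 3.1 The Optimal Rate under a Condition Number Bound

**Theorem 1.** *Under Assumptions 1 and 2, for every $\kappa\in(1,\infty)$ and $K\ge1$,*
$$C^{-1}K^{-\omega}\le\liminf_{p\to\infty}\mathcal R_p^{\rm est}\le\limsup_{p\to\infty}\mathcal R_p^{\rm est}\le CK^{-\omega}.$$

Appendix B contains the proof. On $\Theta_\kappa$ the estimation and prediction losses differ by at most a factor $\kappa$, so the rate holds for both.

For comparison, pooled least squares has prediction risk $\sigma^2p/(Kn-p-1)$, which has order $1/K$ once $K\ge2c$. When $c<1$, averaged least squares also has this order [3, 4]. Thus one-shot protocols lose the pooled rate as soon as $c$ exceeds one. Raising the budget from order $p\log K$ to any $o(p^2)$ does not change the rate.

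The exponent tends to one as $c\downarrow1$, and to zero as $c$ or $\kappa$ grows. For example, $\omega(2,2)\approx0.78$ and $\omega(10,10)\approx0.26$.

### 3.2 The Optimal Rate under General Covariance

**Theorem 2.** *Under Assumptions 1 and 2, for every $K\ge1$,*
$$\frac{1}{C\log^2(2K)}\le\liminf_{p\to\infty}\mathcal R_p^{\rm pred}\le\limsup_{p\to\infty}\mathcal R_p^{\rm pred}\le\frac{C}{\log^2(2K)}.$$

This is also proved in Appendix B. The prediction risk of pooled least squares does not depend on $\Sigma$, so the gap between pooling and one-shot communication is now exponential.

### 3.3 Unbiased Spectral Shrinkage

For a real polynomial $P(t)=\sum_kP_kt^k$, let $\|P\|_c^2=\sum_kP_k^2c^k$. This is the mean of $|P|^2$ on the circle $|z|=\sqrt c$.

**Theorem 3.** *For every fixed real polynomial $P$ and all large $n$, there is a spectral shrinkage estimator $\widehat b_P$, computed from one client's data, such that*
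$$\mathbb E\,\widehat b_P=P(I-\Sigma)\,\Sigma\beta,\qquad \limsup_{p\to\infty}\ \sup_{\Theta_\infty}\ \mathbb E\|\widehat b_P\|^2\le C\|P\|_c^2 .$$
*The constant does not depend on the degree of $P$.*

Appendix C contains the proof. The protocols in Theorems 1 and 2 average rounded copies of $\widehat b_P$, with $P$ approximating $1/(1-t)$.

### 3.4 Optimality of Spectral Shrinkage Among All Messages

Fix $t_1,\dots,t_m\in[0,1)$ and $\gamma\in\mathbb R^m$ with $\|\gamma\|\le1$. Let $U$ be a uniformly random $p\times m$ matrix with orthonormal columns, and set
$$\Sigma=I-U\operatorname{diag}(t_1,\dots,t_m)U^\top,\qquad\beta=U\gamma. \tag{1}$$

**Theorem 4.** *Under the prior (1), for every fixed $J$, every sequence of one-shot protocols with $B=o(p^2)$ satisfies*
$$\mathbb E\|\widehat\beta-\beta\|^2\ \ge\ \mathbb E\operatorname{dist}^2(\beta,\mathcal V_J)-\frac{CKm}{J}-o(1).$$

The proof is in Appendix D. The first term on the right is the error of an oracle that knows $\beta$ and picks the best combination of local polynomial filters.

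For a signed measure $\Delta$ on $[0,a]$, define
$$Q(\Delta)=\sum_{k\ge0}c^{-k}\Big(\int(1-t)\,t^k\,d\Delta(t)\Big)^2 .$$

**Theorem 5.** *Let $B=o(p^2)$, and let $\Delta$ be a signed measure on $[0,a]$ with total variation at most one. Then*
$$\liminf_{p\to\infty}\mathcal R_p^{\rm est}\ \ge\ \frac{\Delta([0,a])^2}{C\{1+KQ(\Delta)\}},$$
*where $C$ depends only on $c$ and $\sigma$.*

The proof is in Appendix E.

## 4 Proof Outline

### 4.1 Outline for Theorem 3

We estimate each power of $I-\Sigma$ by a product over distinct observations, which makes the estimator unbiased. Wick's formula identifies the leading term of its variance. A Bessel-type inequality then bounds this term uniformly over the spectrum of $\Sigma$.

### 4.2 Outline for Theorem 4

**Step I.** We give the server the first few Krylov vectors of each client at no cost. Conditionally on them, the rest of the client's data is again a spiked Gaussian sample.

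**Step II.** The remaining spike directions are uniformly distributed, apart from their overlap with the last revealed vector. Because $n<p$, a message of $o(p^2)$ bits says little about them beyond what this overlap allows. The overlaps have a bounded sum, so one of them is small.

**Step III.** The part of $\beta$ outside the revealed span is spherically symmetric. Estimating it requires order $p$ nats of information, which the messages do not supply.

### 4.3 Outline for Theorems 5, 1 and 2

We use $\Delta$ to choose the spikes, the signal and a test direction. By the density formula of [1], each client's Krylov space has squared correlation $O(Q(\Delta))$ with the test direction. The clients' errors are nearly orthogonal, so $K$ clients gain only a factor $K$. This gives Theorem 5.

It remains to choose $P$ and $\Delta$. For Theorem 1 both come from one extremal function of the slit disc, which is why the bounds match. For Theorem 2 both come from Chebyshev polynomials.

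## 5 Discussion

With an unknown covariance and overparametrized clients, one round of subquadratic communication cannot match the pooled rate. Averaged spectral shrinkage achieves the best rate that it can offer.

Several questions remain. Our bounds match up to constants, but we have not found the sharp constants or treated $c=1$. We let $p\to\infty$ before $K$ grows. Some restriction of this kind is needed, since for $K\gg p$ each client can send one raw observation and the server obtains error of order $p/K$. The protocol for Theorem 1 uses the eigenvalue bounds, and our proofs use Gaussian designs. The optimal rate with two or more rounds is open.

# Appendix

Theorems 1 and 2 follow from Theorems 3 and 5 and the two lemmas of Appendix A. Theorem 5 uses Theorem 4.

## A Preliminaries

### A.1 Standard Facts

**(F1)** [22, 23] Let $G$ be an $n\times N$ standard Gaussian matrix with $N/n\to c>1$, and let $x_\pm=(\sqrt c\pm1)^2$. The extreme eigenvalues of $GG^\top/n$ converge to $x_\pm$. Its empirical spectral distribution converges to the density
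$$\rho(x)=\frac{\sqrt{(x_+-x)(x-x_-)}}{2\pi x},$$
whose Stieltjes transform $g$ satisfies $zg^2+(z+1-c)g+1=0$. Also, $\mathbb E(GG^\top)^{-1}=I/(N-n-1)$.

**(F2)** [23] Let the columns of $V$ be an orthonormal basis of a uniformly random $m$-dimensional subspace of $\mathbb R^N$. Let $\Pi$ be a fixed orthogonal projection of rank $d$, with $1\le d\le N-m$. Then $\det(V^\top(I-\Pi)V)$ is distributed as a product of independent $\mathrm{Beta}(\frac{N-d-i+1}2,\frac d2)$ variables, $1\le i\le m$.

**(F3)** [24] Let $\mu$ be a spherically symmetric law on the unit ball of $\mathbb R^N$. Then $\mathbb E_\mu e^{\langle v,\xi\rangle}\le e^{\|v\|^2/(2N)}$. By the variational formula for relative entropy, $\|\mathbb E_\nu\xi\|^2\le2\,\mathrm{KL}(\nu\|\mu)/N$ for every law $\nu$.

### A.2 An Extremal Function

**Lemma A.1.** *There is $\tau=\tau(c,\kappa)>0$ with the following property. For each integer $k\ge1$ there is a function $\Phi_k$, analytic on $\mathbb C\setminus[c/a,\infty)$, real on $(-\infty,c/a)$ and continuous up to each side of the cut, such that:*

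*(i) $|\Phi_k|\le1$ on $[0,a]$, and $\Phi_k(0)=(-1)^k$;*

*(ii) $|\Phi_k|\le\cosh(k\tau)$ on $|z|=\sqrt c$, and $|\Phi_k|\le\cosh(2k\tau)$ everywhere;*

*(iii) $\Phi_k(1)=\cosh(\omega k\tau)$ and $\Phi_k(c)=\cosh((2-\omega)k\tau)$.*

*Proof.* The Schwarz–Christoffel map $\Psi(z)=\int_a^z\{s(s-a)(c-as)\}^{-1/2}ds$ sends the upper half-plane onto a rectangle $(0,2W)\times(0,H)$. The intervals $[0,a]$, $[a,c/a]$, $[c/a,\infty]$ and $[-\infty,0]$ go to its left, bottom, right and top sides.

The involution $z\mapsto c/\bar z$ exchanges $0$ with $\infty$ and $a$ with $c/a$. It therefore corresponds to the reflection $w\mapsto2W-\bar w$ of the rectangle. Hence $\operatorname{Re}\Psi=W$ on the semicircle $|z|=\sqrt c$. It follows that $\Psi(1)=\omega W$ and $\Psi(c)=(2-\omega)W$.

Set $\tau=\pi W/H$ and $\Phi_k=\cosh(k\pi\Psi/H)$. This function is real on $(-\infty,c/a)$, so it extends by Schwarz reflection. The claims follow from $\Psi(0)=iH$ and $|\cosh w|\le\cosh(\operatorname{Re}w)$. ∎

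### A.3 Rounding

**Lemma A.2.** *Let $b\in\mathbb R^p$ be a statistic of one client's data, and let $V=\mathbb E\|b\|^2$. There is a protocol with at most $C_0\,p\log(2K)$ bits per client such that*
$$\mathbb E\|\widehat\beta-\mathbb Eb\|^2\le\frac{V+1}K+\frac{V^2}{K^4}.$$

*Proof.* Each client replaces $b$ by zero if $\|b\|>K^2$. This moves the mean by at most $V/K^2$ and does not increase the second moment. The client then rounds each coordinate, independently and without bias, to the grid $p^{-1/2}\mathbb Z$. This adds variance at most one.

The result lies in the ball of radius $K^2+1$. By a volume comparison, this ball contains at most $\{\sqrt{2\pi e}\,(K^2+2)\}^p$ grid points. The client sends the index of its point, and the server averages the $K$ points. ∎

## B Optimal Rates – Proofs of Theorems 1 and 2

Theorem 3 and Lemma A.2 have the following consequence. If $\|P\|_c^2\le CK$, then some protoc within the budget of Assumption 2 satisfies
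$$\limsup_{p\to\infty}\sup_{\Theta_\infty}\mathbb E\|\widehat\beta-P(I-\Sigma)\Sigma\beta\|^2\le C\,\frac{1+\|P\|_c^2}{K}. \tag{2}$$

### B.1 Proof of Theorem 1

Let $k$ be the smallest positive odd integer with $e^{2k\tau}\ge K$. Then $e^{2k\tau}\le e^{4\tau}K$.

**Upper bound.** The function
$$F(z)=\frac{1-\Phi_k(z)/\Phi_k(1)}{1-z}$$
is analytic for $|z|<c/a$, and $c/a>\sqrt c$. By Lemma A.1,
$$\max_{t\in[0,a]}|1-(1-t)F(t)|\le2e^{-\omega k\tau},\qquad\max_{|z|=\sqrt c}|F(z)|\le Ce^{(1-\omega)k\tau}.$$
Let $P$ be a Taylor polynomial of $F$ that is within $e^{-\omega k\tau}$ of $F$ on $[0,a]$. By Parseval's identity, $\|P\|_c^2\le CK^{1-\omega}$.

On $\Theta_\kappa$ the spectrum of $I-\Sigma$ lies in $[0,a]$, so $\|P(I-\Sigma)\Sigma\beta-\beta\|^2\le9K^{-\omega}$. Combining this with (2) gives the upper bound.

**Lower bound.** Let
$$\mathcal C(z)=\frac{\Phi_k(c/z)+1}{\cosh(2k\tau)}.$$
This function is analytic off $[0,a]$ and bounded by $2$. It vanishes at infinity because $k$ is odd. Shrinking a Cauchy contour onto the slit gives
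$$\mathcal C(z)=\int_0^a\frac{h(t)}{z-t}\,dt,\qquad h\text{ real},\quad|h|\le2/\pi.$$

Set $d\Delta=h(t)\,dt/\{\kappa(1-t)\}$. Its total variation is at most one, since $1-t\ge1/\kappa$. By Lemma A.1(iii),
$$\Delta([0,a])=\mathcal C(1)/\kappa\ge e^{-\omega k\tau}/(2\kappa).$$
Expanding $\mathcal C$ at infinity, Parseval's identity and Lemma A.1(ii) give
$$Q(\Delta)\le c\max_{|z|=\sqrt c}|\mathcal C(z)|^2\le16c\,e^{-2k\tau}\le16c/K.$$
Theorem 5 now gives $\liminf\mathcal R_p^{\rm est}\ge K^{-\omega}/C$. ∎

### B.2 Proof of Theorem 2

Write $\mathsf T_j$ for the Chebyshev polynomials of the first kind.

**Upper bound.** Let
$$r(\lambda)=\frac{(-1)^k\mathsf T_{2k+1}(\sqrt\lambda)}{(2k+1)\sqrt\lambda},\qquad P(t)=\frac{1-r(1-t)}{1-t}.$$
Both are polynomials, since $r(0)=1$. The bias satisfies
$$\|\beta-P(I-\Sigma)\Sigma\beta\|_\Sigma^2=\|r(\Sigma)\beta\|_\Sigma^2\le(2k+1)^{-2}.$$
On $|z|=\sqrt c$ we have $\sqrt c-1\le|1-z|\le\sqrt c+1$. Since $|\mathsf T_j(w)|\le(1+2|w|)^j$, it follows that $\|P\|_c\le L^k$ for some $L=L(c)>1$.

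Take $k=\lfloor\log K/(4\log L)\rfloor$, so that $\|P\|_c^2\le\sqrt K$. By (2), the limiting risk is at most $2(2k+1)^{-2}+CK^{-1/2}\le C/\log^2(2K)$.

**Lower bound.** Let $k=\max\{2,\lceil\log K/\log c\rceil\}$ and $\kappa=k^2$. Let $\lambda_0,\dots,\lambda_k$ be the Chebyshev extreme points of $[k^{-2},1]$, with Lagrange basis $l_0,\dots,l_k$. The numbers $l_i(0)$ alternate in sign, so
$$Z:=\sum_i|l_i(0)|=\mathsf T_k\Big(\frac{k^2+1}{k^2-1}\Big)=\cosh\Big(k\log\frac{k+1}{k-1}\Big)\le5.$$

Let $\Delta$ put mass $l_i(0)/Z$ at $1-\lambda_i$. Then $\int f(1-t)\,d\Delta=f(0)/Z$ for every polynomial $f$ of degree at most $k$. Hence $\Delta([0,a])\ge1/5$, and the first $k$ terms of $Q(\Delta)$ vanish. The remaining terms give $Q(\Delta)\le c^{-k}/(1-1/c)\le C/K$.

By Theorem 5, whose constant does not depend on $\kappa$, the limiting estimation risk over $\Theta_{k^2}$ is at least $1/C$. On this set $\|v\|_\Sigma^2\ge\|v\|^2/k^2$, which proves the claim. ∎

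## C Unbiased Spectral Shrinkage – Proof of Theorem 3

We use the following inequality.

**Lemma C.1.** *For any $t_1,t_2,\ldots\in[0,1]$ and any square-integrable $F$ on $|z|=\sqrt c$,*
$$\sum_{j\ge0}\Big|\frac1{2\pi i}\oint F(z)\prod_{l=1}^j\frac{\sqrt c\,(1-t_l)}{z-t_l}\,\frac{dz}z\Big|^2\le\frac1{2\pi}\int_0^{2\pi}|F(\sqrt c\,e^{i\vartheta})|^2d\vartheta .$$

### C.1 Proof of Theorem 3

Write $(x_i,y_i)$ for one client's observations, $A=I-\Sigma$, and $(n)_r=n(n-1)\cdots(n-r+1)$. Define
$$b=\sum_k\frac{P_k}{(n)_{k+1}}\sum_{i_1,\dots,i_{k+1}\ \mathrm{distinct}}(I-x_{i_1}x_{i_1}^\top)\cdots(I-x_{i_k}x_{i_k}^\top)\,x_{i_{k+1}}y_{i_{k+1}}.$$
By independence, $\mathbb Eb=P(A)\Sigma\beta$. By Cauchy–Schwarz, $\|\mathbb Eb\|\le\max_{[0,1]}|P|\le C\|P\|_c$. It remains to bound the variance. We may take $A$ diagonal, with entries $t_1,\dots,t_p\in[0,1]$.

**Step 1: decomposition.** Let $\xi_i=(\Sigma^{-1/2}x_i,\varepsilon_i/\sigma)\sim N(0,I_{p+1})$. Put
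$$D_i=\xi_i\xi_i^\top-I,\qquad\Lambda=[\Sigma^{1/2},0],\qquad v=(\Sigma^{1/2}\beta,\sigma).$$
Then $I-x_ix_i^\top=A-\Lambda D_i\Lambda^\top$ and $x_iy_i=\Lambda v+\Lambda D_iv$.

For $|z|=\sqrt c$, let $R=(z-A)^{-1}$, $H=\Lambda^\top R\Lambda$ and $w=(I-H)v$. We have $\|R\|\le(\sqrt c-1)^{-1}$, $\|H\|\le1$ and $\|w\|\le C$.

Expand the products in $b$, collect the terms with $r$ factors $D$, and use $R=\sum_kA^kz^{-k-1}$. This gives
$$b-\mathbb Eb=\sum_{r=1}^{1+\deg P}\frac1{(n)_r}\sum_{i_1,\dots,i_r\ \mathrm{distinct}}G_r(D_{i_1},\dots,D_{i_r}),$$
$$G_r(D_1,\dots,D_r)=\frac{(-1)^{r-1}}{2\pi i}\oint P(z)\,R\Lambda D_1HD_2\cdots HD_r\,w\,dz.$$
The $D_i$ are independent and centered, so
$$\mathbb E\|b-\mathbb Eb\|^2=\sum_r\frac1{(n)_r}\sum_{\pi\in S_r}\mathbb E\big\langle G_r(D_1,\dots,D_r),G_r(D_{\pi(1)},\dots,D_{\pi(r)})\big\rangle. \tag{3}$$

**Step 2: the leading term.** Expand (3) using $\mathbb ED_{ij}D_{kl}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. Each term is a double contour integral of a product of traces, each $O(p)$, and one bilinear form, which is $O(1)$.

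The traces are built from $2r-1$ matrices. These are the $r-1$ factors $H$ in each copy of $G_r$, and the matrix $\Lambda^\top R(z)R(z')\Lambda$ that joins the two copies. Every pairing links one copy to the other, so only the joining matrix can form a trace by itself. There are therefore at most $r$ traces.

Suppose there are exactly $r$. Then the joining matrix forms its own trace, and every other trace has two factors. The first condition matches the two factors $D$ next to the joining matrix, with their indices in the same order. The second condition then forces the same for the next pair, and so on.

Thus only $\pi=\mathrm{id}$, with indices matched in order, has $r$ traces. All other terms are $O(p^{r-1})$, uniformly over $\Theta_\infty$, and they vanish after division by $(n)_r$.

The leading term is $\sum_{j_0,\dots,j_r}\chi(j_0,\dots,j_r)^2$, where $j_0,\dots,j_{r-1}\le p$, $j_r\le p+1$, and
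$$\chi(j_0,\dots,j_r)=\frac1{2\pi i}\oint P(z)\frac{\sqrt{1-t_{j_0}}}{z-t_{j_0}}\prod_{l=1}^{r-1}\frac{1-t_{j_l}}{z-t_{j_l}}\;w_{j_r}(z)\,dz.$$

**Step 3: summation.** Write the sums over $j_0,\dots,j_{r-1}$ as $p^r$ times an expectation over independent uniform indices, and note that $p^r/(n)_r\to c^r$. Fix the last index $j$ and the whole sequence of uniform indices. Apply Lemma C.1 with
$$F(z)=zP(z)\,w_j(z)\,\frac{\sqrt{1-t_{j_0}}}{z-t_{j_0}}$$
to sum over $r$. Then sum over $j$ and use $\|w(z)\|\le C$. This bounds (3) by $C\|P\|_c^2+o(1)$.

**Step 4: spectral form.** The statistic has the form $b=X^\top N(XX^\top)y$ for a matrix-valued polynomial map $N$. Let $\widehat b_P$ be the average of $b(OX,Oy)$ over Haar-distributed $O\in O(n)$. The law of the data is invariant under $O$, so the mean is unchanged and the second moment does not increase.

The averaged map $S\mapsto\mathbb E\,O^\top N(OSO^\top)O$ is equivariant under conjugation. It is therefore a spectral function of $S$, with a filter that depends on the eigenvalues of $S$. Hence $\widehat b_P$ is a spectral shrinkage estimator. ∎

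### C.2 Proof of Lemma C.1

We have
$$\frac{\sqrt c\,(1-t)}{z-t}=\sum_{s\ge1}(1-t)\Big(\frac t{\sqrt c}\Big)^{s-1}\Big(\frac{\sqrt c}z\Big)^s.$$
The coefficients are nonnegative, and their sum is $(1-t)/(1-t/\sqrt c)\le1$. So the $j$th product equals $\sum_kq_{jk}(\sqrt c/z)^k$, where $q_{jk}$ is the probability that a killed walk with independent positive integer steps is at $k$ after $j$ steps.

Clearly $\sum_kq_{jk}\le1$. Also $\sum_jq_{jk}\le1$, because the walk visits each site at most once. If $F_k$ denotes the $k$th Fourier coefficient of $F$, then
$$\sum_j\Big|\sum_kq_{jk}F_k\Big|^2\le\sum_{j,k}q_{jk}|F_k|^2\le\sum_k|F_k|^2.\qquad∎$$

## D Reduction to Spectral Shrinkage – Proof of Theorem 4

Consider one client, and let $Z=[y,X]$. Let $q_0\in\mathbb R^{p+1}$ be the first coordinate vector, and identify $\mathbb R^p$ with $q_0^\perp$. For $t=0,\dots,J-1$, apply Gram–Schmidt twice:

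- obtain the unit vector $o_t$ from $Zq_t$, against $o_0,\dots,o_{t-1}$;
- obtain the unit vector $q_{t+1}$ from $Z^\top o_t$, against $q_0,\dots,q_t$.

Define
$$\mathcal T_t=(Zq_i,Z^\top o_i)_{i\le t},\qquad E_t=\operatorname{span}(q_1,\dots,q_t)\subset\mathbb R^p,\qquad\mathcal U_t=\Pi_{E_t^\perp}\operatorname{span}(U).$$
By induction, $E_t=\operatorname{span}\{\widehat\Sigma^iX^\top y:i<t\}$.

Let $Z_t$ be the compression of $Z$ to the orthogonal complements of $\{o_0,\dots,o_t\}$ and $\{q_0,\dots,q_t\}$, written in bases chosen from $\mathcal T_t$. The data are a function of $(\mathcal T_t,Z_t)$.

**Lemma D.1.** *(a) Given $(U,\mathcal T_t)$, the $n-t-1$ rows of $Z_t$ are i.i.d. centered Gaussian vectors in $E_t^\perp$. Their covariance $\Sigma_t$ satisfies $0\prec\Sigma_t\preceq I$ and is the identity on the orthogonal complement of $\mathcal U_t$.*

*(b) Given $\mathcal T_t$ for any set of clients, the law of $U$ is invariant under orthogonal maps that fix their spaces $E_{t+1}$ pointwise.*

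**Lemma D.2.** *For large $p$, each $\mathcal U_t$ with $t<J$ almost surely has dimension $m$ and does not contain $q_{t+1}$. Moreover, some deterministic $t<J$ satisfies*
$$\mathbb E\log\frac1{1-\|\Pi_{\mathcal U_t}q_{t+1}\|^2}\le\frac{Cm}J.$$

**Lemma D.3.** *Let $p-J\le N\le p$, $n'\le n$ and $1\le B=o(p^2)$. Let $q\in\mathbb R^N$ be a unit vector. Suppose a random parameter $\eta$ determines an $m$-dimensional subspace $\mathcal U\not\ni q$ and a covariance $0\prec\Sigma_\eta\preceq I$ that is the identity on $\mathcal U^\perp$. Suppose the law of $\mathcal U$ is invariant under orthogonal maps fixing $q$.*

*Given $\eta$, let $X$ have $n'$ i.i.d. $N(0,\Sigma_\eta)$ rows, and let $M=M(X)$ take at most $2^B$ values. Then for all large $p$, uniformly over these choices,*
$$I(\eta;M)\le C\Big\{n\,\mathbb E\log\frac1{1-\|\Pi_{\mathcal U}q\|^2}+m^2\sqrt B\Big\}.$$

### D.1 Proof of Theorem 4

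Condition on the shared seed, and assume $B\ge1$. Fix $t$ from Lemma D.2. Write $\mathcal T^\ell$ for client $\ell$'s copy of $\mathcal T_t$, and let $\mathcal T$ and $M$ collect these variables and the messages over all clients.

Given $\mathcal T^\ell$, the message $M_\ell$ is a function of $Z_t$. By Lemma D.1, we can apply Lemma D.3 conditionally on $\mathcal T^\ell$, with $\eta=U$ and $q=q_{t+1}$. Averaging gives
$$I(U;M_\ell\mid\mathcal T^\ell)\le C\big(nm/J+m^2\sqrt B\big).$$
The clients are independent given $U$. Writing $\mathsf H$ for entropy, we obtain
$$I(U;M\mid\mathcal T)\le\sum_\ell\big\{\mathsf H(M_\ell\mid\mathcal T^\ell)-\mathsf H(M_\ell\mid\mathcal T^\ell,U)\big\}\le CK\big(nm/J+m^2\sqrt B\big). \tag{4}$$

Let $\mathcal V\subset\mathcal V_J$ be the sum of the clients' spaces $E_{t+1}$, and put $\beta^\perp=\Pi_{\mathcal V^\perp}\beta$. By Lemma D.1(b), given $\mathcal T$, this vector is spherically symmetric in the unit ball of $\mathcal V^\perp$. By (F3),
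$$\mathbb E\big\|\mathbb E[\beta^\perp\mid\mathcal T,M]\big\|^2\le\frac{2\,I(U;M\mid\mathcal T)}{p-KJ}.$$
Since $\Pi_{\mathcal V^\perp}\widehat\beta$ is a function of $(\mathcal T,M)$,
$$\mathbb E\|\widehat\beta-\beta\|^2\ge\mathbb E\|\beta^\perp\|^2-\mathbb E\big\|\mathbb E[\beta^\perp\mid\mathcal T,M]\big\|^2.$$
Finally, $\|\beta^\perp\|\ge\operatorname{dist}(\beta,\mathcal V_J)$ and $\sqrt B=o(p)$. The theorem follows from (4). ∎

### D.2 Proof of Lemma D.1

(a) Let $G$ have i.i.d. nondegenerate centered Gaussian rows, and let $q$ be a fixed unit vector. Regress the other columns on $Gq$. The residual matrix is independent of $Gq$, and its rows are i.i.d. with the conditional covariance.

Rotate the rows so that $o=Gq/\|Gq\|$ comes first. The remaining rows of the residual matrix form the compression of $G$ to $o^\perp\times q^\perp$. They are independent of $(Gq,G^\top o)$.

Apply this first to $Z$ and $q_0$, then successively to $Z_{t-1}$ and $q_t$. The vector $q_t$ is determined by $\mathcal T_{t-1}$, so it may be treated as fixed. The argument also shows that the Gram–Schmidt steps are almost surely well defined.

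It follows that $\Sigma_t$ is the covariance of $\Pi_{E_t^\perp}x$ given $(y,\Pi_{E_t}x)$, for a fresh observation $(x,y)$. Hence $\Sigma_t\preceq I$, and $\Sigma_t\succ0$ because $\sigma>0$ and $\Sigma\succ0$.

If $v$ is orthogonal to both $E_t$ and $U$, then $\Sigma v=v$ and $v^\top\beta=0$. So $v^\top x$ is independent of $(y,\Pi_{E_t}x)$, and $\Sigma_tv=v$.

(b) The joint law is invariant under $(U,X_1,\dots,X_K)\mapsto(OU,X_1O^\top,\dots,X_KO^\top)$ for every $O\in O(p)$. Each $\mathcal T_t$ is equivalent to the vectors $q_1,\dots,q_{t+1}$, which are mapped to $Oq_i$, together with quantities that do not change. The conditional law of $U$ is therefore invariant under the stabilizer of these vectors. ∎

### D.3 Proof of Lemma D.2

Let $d_t=\det(U^\top\Pi_{E_t^\perp}U)$, so that $d_0=1$. The matrix determinant lemma gives
$$d_{t+1}=d_t\big(1-\|\Pi_{\mathcal U_t}q_{t+1}\|^2\big).$$
It therefore suffices to show that $d_J>0$ almost surely and $\mathbb E\log(1/d_J)\le Cm$.

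Put $Y=XU$ and $W=X(I-UU^\top)X^\top$. Given $U$, these are independent, and $W$ is standard Wishart with $p-m$ degrees of freedom. Since $E_J$ lies in the row space of $X$,
$$d_J\ge\det\big(I-Y^\top(W+YY^\top)^{-1}Y\big)=\det(I+Y^\top W^{-1}Y)^{-1}>0.$$
By (F1) and the concavity of $\log\det$,
$$\mathbb E\log(1/d_J)\le m\log\Big(1+\frac n{p-m-n-1}\Big)\le Cm.\qquad∎$$

### D.4 Proof of Lemma D.3

Let $\mathbb Q$ be the standard Gaussian law of $X$, and let $L_\eta$ be the likelihood ratio with respect to $\mathbb Q$. Let $V$ be an orthonormal basis of $\mathcal U$. Set
$$\theta=\tfrac12(1+1/c),\qquad s=\lceil\sqrt B\rceil,\qquad w(\eta)=(1-\|\Pi_{\mathcal U}q\|^2)^{n'/2}.$$

**Step 1: a conditional bound.** We claim that, for any orthogonal projection $\Pi$,
$$\mathbb E_{\mathbb Q}[L_\eta\mid X\Pi]\le(\det D)^{-n'/2},\qquad D=V^\top(I-\Pi)V. \tag{5}$$
Let $\Gamma=V^\top\Sigma_\eta V$ and $\Xi=\Gamma^{-1}-I\succeq0$. A row $x$ contributes the factor $(\det\Gamma)^{-1/2}e^{-u^\top\Xi u/2}$ to $L_\eta$, where $u=V^\top x$.

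Given $\Pi x$, the vector $u$ is Gaussian with covariance $D\preceq I$. The expectation of $e^{-u^\top\Xi u/2}$ is largest when the mean is zero. It is therefore at most $\det(I+D^{1/2}\Xi D^{1/2})^{-1/2}$. Since $I+D^{1/2}\Xi D^{1/2}\succeq D^{1/2}\Gamma^{-1}D^{1/2}$, claim (5) follows.

**Step 2: a determinant moment.** Suppose the range of $\Pi$ contains $q$ and has dimension at most $1+(s-1)m$. Let $\bar V$ be an orthonormal basis of $\Pi_{q^\perp}\mathcal U$, which is a uniformly random subspace of $q^\perp$. Then
$$w(\eta)(\det D)^{-n'/2}=(\det\bar D)^{-n'/2},\qquad\bar D=\bar V^\top(I-\Pi)\bar V .$$
By (F2), $\det\bar D$ equals one or is a product of $m$ independent $\mathrm{Beta}(\alpha,\alpha')$ variables, each with $\alpha\ge(N-sm)/2$ and $\alpha'\le sm/2$.

Put $h=n/(2\theta)$. Since $\theta>1/c$ and $sm=o(p)$, we have $\alpha-h\ge p/C$ for large $p$. The digamma function $\psi$ satisfies $\psi'(u)\le2/u$ for $u\ge1$. Hence
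$$\log\mathbb E\,\mathrm{Beta}(\alpha,\alpha')^{-h}=\int_{\alpha-h}^{\alpha}\{\psi(u+\alpha')-\psi(u)\}\,du\le\frac{2h\alpha'}{\alpha-h}\le Csm .$$
Let $f\ge0$ satisfy $\mathbb Ef(\eta)^{1/(1-\theta)}\le1$. Since $\det\bar D\le1$ and $n'\le n$, Hölder's inequality gives
$$\mathbb E\big[f(\eta)w(\eta)(\det D)^{-n'/2}\big]\le\big(\mathbb E(\det\bar D)^{-h}\big)^{\theta}\le e^{Csm^2}. \tag{6}$$

**Step 3: a high moment.** For such an $f$, let $F(X)=\mathbb E_\eta[f(\eta)w(\eta)L_\eta(X)]$. Write $F^s$ as an expectation over independent copies $\eta_1,\dots,\eta_s$. Let $\Pi_i$ project onto the span of $q,\mathcal U_1,\dots,\mathcal U_{i-1}$.

The factors $L_{\eta_1},\dots,L_{\eta_{i-1}}$ depend on $X$ only through $X\Pi_i$. Applying (5) for $i=s,\dots,1$ gives
$$\mathbb E_{\mathbb Q}\prod_iL_{\eta_i}\le\prod_i\det\big(V_i^\top(I-\Pi_i)V_i\big)^{-n'/2}.$$
Integrating out $\eta_s,\dots,\eta_1$ in turn with (6), we obtain
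$$\|F\|_{L^s(\mathbb Q)}\le e^{Csm^2}. \tag{7}$$

**Step 4: summing over messages.** For each message value $\mu$ of positive probability, let
$$A_\mu=\{X:M(X)=\mu\},\qquad f_\mu(\eta)=\Big\{\frac{\mathbb P(M=\mu\mid\eta)}{\mathbb P(M=\mu)}\Big\}^{1-\theta}.$$
Each $f_\mu$ satisfies the condition in Step 2. Let $F_\mu$ be the corresponding function from Step 3. By Hölder's inequality, (7) and concavity,
$$\mathbb E[f_M(\eta)w(\eta)]=\sum_\mu\int_{A_\mu}F_\mu\,d\mathbb Q\le e^{Csm^2}\sum_\mu\mathbb Q(A_\mu)^{1-1/s}\le e^{Csm^2}2^{B/s}.$$
Jensen's inequality then yields
$$(1-\theta)I(\eta;M)+\mathbb E\log w(\eta)\le Csm^2+B/s .$$
Substituting the definitions of $w$ and $s$ proves the lemma. ∎

## E Distance to the Krylov Span – Proof of Theorem 5

### E.1 Proof of Theorem 5

Moving the mass of $\Delta$ to a fine grid in $[0,a]$ preserves its total mass and does not increase its total variation. It also changes $Q(\Delta)$ by an arbitrarily small amount. We may therefore assume that $\Delta$ has masses $\Delta_1,\dots,\Delta_m$ at points $t_1,\dots,t_m$.

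Use the prior (1) with $\gamma_j=|\Delta_j|^{1/2}$. It is supported on $\Theta_\kappa$. Define the test direction $v=U\gamma'$, where $\gamma_j'=\operatorname{sign}(\Delta_j)\gamma_j$. Then
$$\|v\|\le1,\qquad\langle v,\beta\rangle=\Delta([0,a]).$$
Fix $J$. Let $S_\ell=X_\ell X_\ell^\top/n$ and $\mathcal K_\ell=\operatorname{span}\{S_\ell^iy_\ell:i<J\}$, so that $\mathcal V_J=\sum_\ell X_\ell^\top\mathcal K_\ell$.

**Lemma E.1.** *For each client, $n^{-1}\|\Pi_{\mathcal K_\ell}X_\ell v\|^2\le CQ(\Delta)+o_{\mathbb P}(1)$, where $C$ depends only on $c$ and $\sigma$.*

Write $\Pi_{\mathcal V_J}\beta=n^{-1/2}\sum_\ell X_\ell^\top h_\ell$ with $h_\ell\in\mathcal K_\ell$, and let $\delta=\operatorname{dist}(\beta,\mathcal V_J)$.

Given $U$, the spaces $\mathcal W_\ell=\Pi_{U^\perp}X_\ell^\top\mathcal K_\ell$ are independent, have dimension at most $J$, and have rotation-invariant laws in $U^\perp$. For $\ell\ne\ell'$, it follows that
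$$\mathbb E\|\Pi_{\mathcal W_\ell}\Pi_{\mathcal W_{\ell'}}\|_F^2\le\frac{J^2}{p-m}\to0.$$
Since $\Pi_{U^\perp}\beta=0$, this near-orthogonality and (F1) give
$$\delta^2\ge\|\Pi_{U^\perp}\Pi_{\mathcal V_J}\beta\|^2\ge(x_--o_{\mathbb P}(1))\sum_\ell\|h_\ell\|^2.$$

By Cauchy–Schwarz and Lemma E.1,
$$|\langle v,\Pi_{\mathcal V_J}\beta\rangle|\le\sum_\ell n^{-1/2}\|\Pi_{\mathcal K_\ell}X_\ell v\|\,\|h_\ell\|\le\big(C\sqrt{KQ(\Delta)}+o_{\mathbb P}(1)\big)\,\delta .$$
Also $|\langle v,\beta-\Pi_{\mathcal V_J}\beta\rangle|\le\delta$. Adding the two bounds, we find
$$|\Delta([0,a])|\le\big(1+C\sqrt{KQ(\Delta)}+o_{\mathbb P}(1)\big)\,\delta .$$

The minimax risk is at least the Bayes risk, so Theorem 4 gives
$$\liminf_{p\to\infty}\mathcal R_p^{\rm est}\ge\frac{\Delta([0,a])^2}{C\{1+KQ(\Delta)\}}-\frac{CKm}J.$$
Letting $J\to\infty$ completes the proof. ∎

### E.2 Proof of Lemma E.1

Drop the client index and let $\lambda_j=1-t_j$. With $Y$ and $W$ as in Section D.3, we have $S=(W+YY^\top)/n$. The columns $Y_j\sim N(0,\lambda_jI_n)$ are independent of each other and of $W$. All limits below are in probability.

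**Step 1: the spike densities.** This step is the computation of [1], carried out for negative spikes. We have
$$W\preceq nS\preceq W+Y\operatorname{diag}(\lambda_j)^{-1}Y^\top.$$
Both sides are standard Wishart matrices. By (F1), the spectrum of $S$ lies in $[x_--o_{\mathbb P}(1),\,x_++o_{\mathbb P}(1)]$.

For $\operatorname{Im}z>0$, concentration of Gaussian quadratic forms gives
$$N(z):=n^{-1}Y^\top(W/n-z)^{-1}Y\to g(z)\operatorname{diag}(\lambda_j).$$
By the Woodbury identity,
$$n^{-1}Y^\top(S-z)^{-1}Y=N(I+N)^{-1}\to\operatorname{diag}\Big(\frac{\lambda_jg(z)}{1+\lambda_jg(z)}\Big).$$

For $x\in[x_-,x_+]$, the quadratic equation in (F1) gives $|g(x)|^2=1/x$ and $2\operatorname{Re}g(x)=(c-1-x)/x$. Therefore
$$|1+\lambda_jg(x)|^2=\frac{\nu_j(x)}x,\qquad\nu_j(x):=t_jx+(1-t_j)(c-t_j)>0.$$
The limiting transforms are thus continuous up to $[x_-,x_+]$. By Stieltjes inversion, every polynomial $f$ satisfies
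$$n^{-1}Y_i^\top f(S)Y_j\to\mathbf 1\{i=j\}\int f(x)\frac{\lambda_jx}{\nu_j(x)}\rho(x)\,dx.$$
Since $\varepsilon$ is independent of $X$, we also have $n^{-1}\varepsilon^\top f(S)\varepsilon\to\sigma^2\int f\rho$ and $n^{-1}\varepsilon^\top f(S)Y\to0$.

**Step 2: the quadratic form.** Recall that $y=Y\gamma+\varepsilon$, $Xv=Y\gamma'$ and $\gamma_j\gamma_j'=\Delta_j$. Put $\phi(x)=\sum_j\Delta_j\lambda_j/\nu_j(x)$. Step 1 gives
$$n^{-1}(Xv)^\top f(S)y\to\int f\,x\phi\,\rho,\qquad\lim n^{-1}\|f(S)y\|^2\ge\sigma^2\int f^2\rho .$$
The limiting Gram matrix on polynomials of degree less than $J$ is therefore nonsingular. By Cauchy–Schwarz,
$$\lim n^{-1}\|\Pi_{\mathcal K}Xv\|^2\le\sup_f\frac{(\int f\,x\phi\,\rho)^2}{\sigma^2\int f^2\rho}\le\frac{x_+}{\sigma^2}\int\phi(x)^2\,x\rho(x)\,dx. \tag{8}$$

**Step 3: the generating function.** Substitute $x=1+c-2\sqrt c\cos\vartheta$. Then
$$x\rho(x)\,dx=c\cdot\tfrac2\pi\sin^2\vartheta\,d\vartheta,\qquad\nu_j(x)=c-2t_j\sqrt c\cos\vartheta+t_j^2 .$$
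Consequently,
$$\frac1{\nu_j(x)}=\frac1c\sum_{k\ge0}\Big(\frac{t_j}{\sqrt c}\Big)^k\mathsf U_k(\cos\vartheta),$$
where $\mathsf U_k$ are the Chebyshev polynomials of the second kind. They are orthonormal for $\frac2\pi\sin^2\vartheta\,d\vartheta$ on $[0,\pi]$. Hence
$$\int\phi(x)^2\,x\rho(x)\,dx=\frac1c\sum_{k\ge0}c^{-k}\Big(\sum_j\Delta_j(1-t_j)t_j^k\Big)^2=\frac{Q(\Delta)}c.$$
Substituting into (8) proves the lemma. ∎
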